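# The Threshold Cost of Saturation and Quantization in Belief Propagation Decoding of LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the saturation level $K$ of a belief propagation (BP) decoder must be when the channel lies at distance $\delta$ from the BP threshold of a low-density parity-check ensemble.

For irregular ensembles with variable node degrees at least three we find the exact stability condition of the saturated decoder, and we show that $K=O(1/\delta)$ suffices. The exponent is optimal. For every $\varepsilon>0$ there are an ensemble and a channel family for which saturation lowers the threshold by at least order $K^{-1-\varepsilon}$.

We also show that $K=O(\ln(1/\delta))$ suffices when saturation is made to preserve symmetry of the densities. Quantized decoding is possible with $\frac12\log_2(1/\delta)+O(1)$ bits per message, which is optimal on the Gaussian channel.

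## I. Introduction

An implementation of belief propagation (BP) for a low-density parity-check (LDPC) code limits its messages to some magnitude $K$ and its channel log-likelihood ratios (LLRs) to some magnitude $L$. Kudekar, Richardson and Iyengar [1] analyzed the resulting saturated decoder (SatBP). Their main theorem concerns check-regular ensembles with variable node degrees at least three. It states that SatBP succeeds on any channel below the BP threshold once $K$ is large, provided the channel LLRs are confined to a range slightly smaller than $K$. How $K$ should scale with the gap $\delta$ to the threshold is left open there, as is the same question for quantization.

In this paper we answer both questions. We allow irregular check degrees and replace the restriction on the channel LLRs by a condition that is necessary and sufficient. We then prove that levels of order $1/\delta$ are enough, for every channel family whose threshold channel is not an erasure channel (Theorem 6). On erasure channels saturation costs nothing.

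Saturation changes a posterior probability by at most $e^{-K}$, so one might expect levels of order $\ln(1/\delta)$ to suffice. An exponentially small threshold loss is indeed asserted at the end of [1, Sec. VII]. We will see that this holds for a symmetrized decoder (Theorem 7) but fails for SatBP itself, where the exponent in $1/\delta$ cannot be improved (Theorem 12). The reason is that density evolution can amplify a small asymmetry exponentially while it passes through a bottleneck.

### A. Related Work

The closest works are [1] and its conference version [2]. They bound $K$ linearly in the number of BP iterations, and [2] notes that this number is conjectured to be $O(1/\delta)$. We prove such a bound for a fixed ensemble, with $\delta$ the gap to its BP threshold. Symmetric saturation and the argument of Lemma 2 are taken from [1]. Lower bounds on the number of iterations over the erasure channel appear in [3].

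For broadcasting on trees, Jain, Koehler, Liu and Mossel [4] place the threshold loss of finite alphabets between two powers of the alphabet size. The inverse square law for quantizing a single channel is treated by Kartowsky and Tal [5]. Comparisons of BP recursions by degradation and by $\chi^2$-information are developed in [6], [7]. Our comparison of two perturbations is in the spirit of the Aizenman–Grimmett method in percolation [8].

Instability of the symmetry (Nishimori) condition was identified for approximate message passing by Caltagirone, Krzakala and Zdeborová [9]. Our example also uses the idea of matching a degree distribution to the recursion [10] and that of following a curve of fixed points [11].

Section II fixes notation and Section III treats stability. Section IV contains the comparison lemma, which Section V applies to thresholds. Section VI proves optimality of the exponent.

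## II. BP Decoding, Density Evolution and the Gap to Threshold

We transmit over a binary memoryless symmetric channel with $L$-density $\mathsf c$, using an ensemble $(\lambda,\rho)$. The minimum variable degree is $d_l\ge3$, the check degrees lie between $2$ and their maximum $d_r$, and $d$ is the largest of all degrees. Density evolution (DE) for BP is
$$\mathsf x_0=\Delta_0,\qquad \mathsf x_{n+1}=T_{\mathsf c}\mathsf x_n:=\mathsf c\circledast\lambda(\rho(\mathsf x_n)).$$
Here $\Delta_x$ is the point mass at $x$, and $\circledast$, $\boxtimes$ denote the variable and check node convolutions. A decoder *succeeds* if its message error probability under DE tends to zero.

### A. Degradation and Functionals of Densities

We describe a message either by its LLR $x$ or by $t=\tanh(x/2)$, and write $\mathsf a[f]$ for the integral of $f$ against $\mathsf a$. For $0<\theta\le\frac12$ let
$$\mathfrak B_\theta(\mathsf a)=\mathsf a[e^{-\theta x}],\qquad \mathfrak B=\mathfrak B_{1/2},\qquad \mathfrak M(\mathsf a)=\mathsf a[1-t^2].$$
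Each $\mathfrak B_\theta$ is multiplicative under $\circledast$. A density is *symmetric* if $\tilde{\mathsf a}(dx)=e^{-x/2}\mathsf a(dx)$ is an even measure on $\mathbb R$. In that case $\mathfrak M$ is the minimum mean-square error.

We use the following facts about symmetric densities [12, Ch. 4]. The relation $\mathsf a\prec\mathsf b$ ($\mathsf b$ is degraded) holds if and only if $\mathsf a[f]\le\mathsf b[f]$ for all even, concave, continuous $f(t)$. Both convolutions preserve symmetry and this order, and $\mathsf a\circledast\mathsf b\prec\mathsf a\prec\mathsf a\boxtimes\mathsf b$. The sequence $\mathsf x_n$ improves monotonically and converges weakly to a fixed point.

For symmetric $\mathsf a$ we have $\mathfrak B_\theta(\mathsf a)=\mathsf a[f_\theta]$, where $f_\theta$ is the even part of $(1+t)^{1-\theta}(1-t)^\theta$. Hence $\mathfrak M\le\mathfrak B\le\sqrt{\mathfrak M}$, and up to constants depending on $\theta$,
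$$-f_\theta''(t)\asymp(1-t^2)^{\theta-2}.\tag{1}$$

**Definition (Gap).** Consider a weakly continuous channel family, ordered by degradation, and let $\mathsf c^*$ be its channel at the BP threshold. The *gap* of a member $\mathsf c$ below the threshold is $\delta=\mathfrak M(\mathsf c^*)-\mathfrak M(\mathsf c)$. The family is *nondegenerate* if $v(\mathsf c^*)>0$, where $v(\mathsf c)=\tilde{\mathsf c}[x^2]$. Equivalently, $\mathsf c^*$ is not an erasure channel.

For the binary symmetric and Gaussian families, $\delta$ is comparable near the threshold to the gap in entropy.

### B. Saturated Decoders

Let $\lfloor x\rfloor_K$ denote $x$ clipped to $[-K,K]$. For $K<\infty$ and $L\le\infty$, DE for SatBP is
$$\mathsf a_0=\Delta_0,\qquad \mathsf a_{n+1}=\big\lfloor\,\lfloor\mathsf c\rfloor_L\circledast\lambda(\rho(\mathsf a_n))\big\rfloor_K .$$
We put $K_\wedge=\min\{K,L\}$. A clipped channel value is wrong with probability at most $1/(1+e^L)$, so $\mathfrak B(\lfloor\mathsf c\rfloor_L)\le1$.

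*Symmetric saturation* clips a value with $|x|>K$ and then flips its sign with probability $\frac12(1-\tanh(K/2)/|t|)\le e^{-K}$. It maps a symmetric density to a degraded symmetric one and raises $\mathfrak B_\theta$ by at most $2e^{-\theta K}$.

The output $u$ of a check node with inputs $x_i$ satisfies
$$e^{-u/2}\le\sum_i e^{-x_i/2}\tag{2}$$
(cf. [1]). If some input is nonpositive, this follows from $|u|\le\min|x_i|$. Otherwise it follows from $e^{-u}\le\sum e^{-x_i}$. Fix
$$\xi_0=(4d)^{-4},\qquad \xi=\xi_0^4 .$$
By (2), every density $\mathsf a$ with $\mathfrak B(\mathsf a)\le\xi_0$, symmetric or not, satisfies
$$\mathfrak B(\lambda(\rho(\mathsf a)))\le(d\,\mathfrak B(\mathsf a))^2\le\tfrac12\mathfrak B(\mathsf a).\tag{3}$$

## III. Stability Analysis of the SatBP Decoder

Let $\phi(x)=2\tanh^{-1}(\tanh^{d_r-1}(x/2))$. Let $L^-\in[0,\infty]$ be the smallest number such that $\lfloor\mathsf c\rfloor_L$ is supported on $[-L^-,\infty]$. The stability condition is
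$$L^-\le(d_l-1)\phi(K)-K.\tag{4}$$

**Lemma 1 (Exact Stability Condition).** *Let $e^{-K/2}\le\xi_0/2$. If (4) holds and $\mathfrak B(\mathsf a_N)\le\xi_0$ for some $N$, then SatBP succeeds. If (4) is violated, then SatBP fails.*

*Proof.* Clipping raises $\mathfrak B$ by at most $e^{-K/2}$. So under the first hypothesis, (3) gives $\mathfrak B(\mathsf a_n)\le\xi_0$ for all $n\ge N$. Let $S_n=\mathsf a_n[e^{-x/2}\mathbf 1_{x<K}]$, which bounds the error probability.

By (4), a variable node can emit a value below $K$ only if one of its incoming checks has an input below $K$. On the event that a given check has such an input, its smallest input is below $K$, and (2) gives
$$e^{-u/2}\le d\sum_i e^{-x_i/2}\mathbf 1_{x_i<K}.$$
The right side has mean at most $d^2S_n$. An output below $K$ is at least the unclipped sum, and the node has at least one further incoming check. A union bound and independence yield
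$$S_{n+1}\le d\cdot d^2S_n\cdot d\xi_0\le S_n/2 .$$

Now let (4) be violated. Its right side is nonnegative, because $\phi(K)\ge K-\ln d$. The function $\phi$ is convex on $[0,\infty)$, since
$$\phi'=(d_r-1)\Big/\sum_{j=0}^{d_r-2}t^{2j-d_r+2}$$
is nondecreasing in $t$. Hence there are $L'\in(0,L^-)$ and $\eta\in(0,K)$ with $(d_l-1)\phi(x)-L'\le x-\eta$ on $[0,K]$.

Suppose that SatBP succeeds, and let $X_n\sim\mathsf a_n$. If $x\in[0,K]$ and $\liminf\mathbb P\{X_n\le x\}>0$, then also $\liminf\mathbb P\{0\le X_n\le x\}>0$. Consider a node of degree $d_l$ with channel value at most $-L'$, whose checks have degree $d_r$ and all inputs in $[0,x]$. It emits at most $x-\eta$, so $\liminf\mathbb P\{X_n\le x-\eta\}>0$. Starting from $x=K$ we reach a negative $x$ in finitely many steps, a contradiction. ∎

*Discussion:* In [1] the sufficient condition is $L\le2\phi(K)-K$ and the necessary one is $L^-\le(d_l-2)K$. Lemma 1 closes this gap.

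**Lemma 2 (Finitely Many Iterations, cf. [1]).** *If $\mathfrak M(\mathsf x_N)\le\xi$ and $K_\wedge\ge4N\ln d+2\ln(16/\xi_0)$, then $\mathfrak B(\mathsf a_N)\le\xi_0$.*

*Proof.* Let $\mathsf z_n$ be the DE with symmetric saturation of both channel and messages. By induction $\mathsf x_n\prec\mathsf z_n$. For $\tau\in[0,1]$ the function $\sqrt{1-t^2}-\sqrt{1-\tau^2t^2}$ is concave. Thus degrading one input of a check raises $\mathfrak B$ at the output by no more than at the input. It follows that
$$\mathfrak B(\mathsf z_{n+1})-\mathfrak B(\mathsf x_{n+1})\le d^2\big(\mathfrak B(\mathsf z_n)-\mathfrak B(\mathsf x_n)\big)+4e^{-K_\wedge/2}.$$
So $\mathfrak B(\mathsf z_N)\le\xi_0^2+4d^{2N}e^{-K_\wedge/2}\le\xi_0/2$.

Given the computation tree and the received values, no flip occurs with probability at least $1-2d^{2N}e^{-K_\wedge}\ge\frac12$. In that case the two saturated decoders agree. Hence $\mathfrak B(\mathsf a_N)\le2\mathfrak B(\mathsf z_N)$. ∎

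## IV. Comparison of Perturbations of Density Evolution

We now compare the effects of two degradations after an arbitrary number of iterations, with constants independent of that number. The tool is the family
$$\psi_w(s)=\frac{w-s^2}{(w+s^2)^5}.$$
The next lemma is proved in Appendix A.

**Lemma 3 (Barrier Functions).**

*(i) Given $v,A>0$, there is $w_0\ge100$ with the following property. Let $Z$ have the same law as $-Z$, variance $\nu\ge v$, and $\mathbb Ee^{|Z|/2}\le A$. Then for $w\ge w_0$ and all $s$,*
$$\mathbb E\,\psi_w(s+Z)\ge\Big(1+\frac{35\nu}{2w}\Big)\psi_{w+6\nu}(s).$$

*(ii) Let $w\ge100$, $\tau\in[0,1]$ and $s_\tau=2\tanh^{-1}(\tau\tanh(s/2))$. There is $c(w,\tau)>0$, continuous in $\tau$, such that for all $s$,*
$$\frac{\cosh^3(s_\tau/2)}{\cosh^3(s/2)}\,\psi_w(s_\tau)\ge c(w,\tau)\,\psi_w(s).$$

Fix $\theta<\frac12$ and a channel $\mathsf c'$ with $v(\mathsf c')\ge v>0$. Define
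$$W_n(\mathsf x)=\max\{\xi,\ \mathfrak M(T_{\mathsf c'}^n\mathsf x)\}.$$

**Lemma 4 (Comparison).** *There is $\kappa=\kappa(d,\theta,v)>0$ with the following property. If symmetric densities satisfy $\mathsf z\prec\mathsf x$, $\mathsf z\prec\mathsf x'$ and*
$$\mathfrak B_\theta(\mathsf x)-\mathfrak B_\theta(\mathsf z)\le\kappa\,\big(\mathfrak M(\mathsf x')-\mathfrak M(\mathsf z)\big),$$
*then $W_n(\mathsf x)\le W_n(\mathsf x')$ for every $n\ge0$.*

*Proof.* For a symmetric signed measure $\mathsf e$, and with $\zeta=\tanh(s/2)$, put
$$N_s(\mathsf e)=\int\operatorname{sech}\frac{x+s}2\,\tilde{\mathsf e}(dx)=\mathsf e[h_s],\qquad h_s(t)=\sqrt{1-\zeta^2}-\frac{(1-\zeta^2)^{3/2}t^2}{1-\zeta^2t^2}.$$
The two forms agree on two-point symmetric densities, and hence always. Note that $N_0=\mathfrak M$. If $\mathsf e$ has total mass zero and $\mathsf y$ is a symmetric density, the two forms give respectively
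$$N_s(\mathsf y\circledast\mathsf e)=\int N_{s+x}(\mathsf e)\,\tilde{\mathsf y}(dx),\tag{5}$$
$$N_s(\mathsf y\boxtimes\mathsf e)=\mathbb E\Big[\tau^2\,\frac{\cosh^3(s_\tau/2)}{\cosh^3(s/2)}\,N_{s_\tau}(\mathsf e)\Big].\tag{6}$$
In (6), $\tau$ has the law of $|t|$ under $\mathsf y$.

We have $-h_s''=(1-\zeta^2)^{3/2}(2+6\zeta^2t^2)/(1-\zeta^2t^2)^3$. This lies between $2(1-\zeta^2)^{3/2}$ and $8(1-\zeta^2)^{1/2-\theta}(1-t^2)^{\theta-2}$. By (1), $\mathsf a\prec\mathsf b$ therefore implies
$$\operatorname{sech}^3(s/2)\,\mathfrak M(\mathsf b-\mathsf a)\le N_s(\mathsf b-\mathsf a)\le C_\theta\operatorname{sech}^{1-2\theta}(s/2)\,\mathfrak B_\theta(\mathsf b-\mathsf a).\tag{7}$$

Take $w_0$ from Lemma 3 with $A=2d/\xi$. Call $\mathsf e$ *protected* if there are $a\ge0$ and $w\ge w_0$ with $N_s(\mathsf e)\ge a\psi_w(s)$ for all $s$. This implies $\mathfrak M(\mathsf e)\ge0$.

Choose $a>0$ with $a\psi_{w_0}(s)\le\frac12\operatorname{sech}^3(s/2)$. The function $\operatorname{sech}^3(s/2)-a\psi_{w_0}(s)$ is positive and decays only polynomially. It therefore exceeds $\kappa C_\theta\operatorname{sech}^{1-2\theta}(s/2)$ for some $\kappa>0$. With this $\kappa$, (7) shows that $\mathsf e_0=\mathsf x'-\mathsf x$ is protected.

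For $p\in[0,1]$ let $\mathsf w_i=T^i_{\mathsf c'}(\mathsf x+p\,\mathsf e_0)$ and $\mathsf e_i=\partial_p\mathsf w_i$. Then
$$\mathsf e_{i+1}=\lambda'(1)\,\mathsf y_i\circledast\big(\rho'(\mathsf w_i)\boxtimes\mathsf e_i\big),\qquad \mathsf y_i=\mathsf c'\circledast\frac{\lambda'(\rho(\mathsf w_i))}{\lambda'(1)}.$$
Suppose that $\mathfrak M(\mathsf w_n)>\xi$. By (3), $\mathfrak B(\mathsf w_i)>\xi$ for all $i\le n$. Since $\lambda'\ge\lambda$ on $[0,1]$, we get $\mathfrak B(\mathsf y_i)\ge\mathfrak B(\mathsf w_{i+1})/d\ge\xi/d$ for $i<n$.

A variable $Z$ with the even law $\tilde{\mathsf y}_i/\mathfrak B(\mathsf y_i)$ thus has $\mathbb Ee^{|Z|/2}\le2d/\xi$. Its variance is at least $v$, because $\tilde{\mathsf c}'/\mathfrak B(\mathsf c')$ is a convolution factor of its law. By (5), (6) and Lemma 3, each of $\mathsf e_1,\dots,\mathsf e_n$ is protected.

Hence the polynomial $p\mapsto\mathfrak M(\mathsf w_n)$ has nonnegative derivative wherever it exceeds $\xi$. This proves the lemma. ∎

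**Lemma 5 (Robustness of DE).** *Let $\mathsf c$ have gap $\delta$ in a nondegenerate family. There is $\kappa'>0$, depending only on $d$, $\theta$ and $v(\mathsf c^*)$, with the following property. If symmetric densities $\mathsf z_0,\mathsf z_1,\dots$ satisfy*
$$T_{\mathsf c}\mathsf z_j\prec\mathsf z_{j+1},\qquad \mathfrak B_\theta(\mathsf z_{j+1})-\mathfrak B_\theta(T_{\mathsf c}\mathsf z_j)\le\kappa'\delta$$
*for all $j$, then $\mathfrak M(\mathsf z_j)\le\xi$ for some $j$.*

*Proof.* By continuity we can pick $\mathsf c'\succ\mathsf c$ below the threshold with $\mathfrak M(\mathsf c'-\mathsf c)\ge\delta/2$ and $v(\mathsf c')\ge v(\mathsf c^*)/2$.

Suppose that $\mathfrak M(\mathsf z_j)>\xi$ for all $j$. Then $\mathsf y=\lambda(\rho(\mathsf z_j))$ has $\mathfrak B(\mathsf y)\ge\xi^d$. By (5), (7) and Jensen's inequality,
$$\mathfrak M(T_{\mathsf c'}\mathsf z_j-T_{\mathsf c}\mathsf z_j)\ge\tfrac\delta2\,\mathsf y[(1-t^2)^2]\ge\tfrac\delta2\,\xi^{4d}.$$
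Set $\kappa'=\kappa\xi^{4d}/2$. Lemma 4, applied with $\mathsf z=T_{\mathsf c}\mathsf z_j$, gives
$$W_i(\mathsf z_{j+1})\le W_i(T_{\mathsf c'}\mathsf z_j)=W_{i+1}(\mathsf z_j).$$
Therefore $\xi<W_0(\mathsf z_n)\le W_n(\mathsf z_0)\le W_n(\Delta_0)$ for all $n$. This contradicts the success of BP on $\mathsf c'$. ∎

## V. Thresholds for Saturated and Quantized Decoders

### A. The SatBP Decoder

The preceding lemmas combine into our main result.

**Theorem 6.** *Consider any irregular ensemble with $d_l\ge3$ and a channel $\mathsf c$ on which BP succeeds.*

*(i) There is $K_0$ such that, for all $K,L\ge K_0$, SatBP succeeds if and only if (4) holds.*

*(ii) If $\mathsf c$ has gap $\delta$ in a nondegenerate family, then BP reaches $\mathfrak M\le\xi$ within $C/\delta$ iterations, and one can take*
$$K_0=C/\delta .$$
*The constant $C$ depends only on $d$ and $v(\mathsf c^*)$.*

*Proof.* Let $N$ be the first index with $\mathfrak M(\mathsf x_N)\le\xi$. Lemmas 1 and 2 give (i) with $K_0=4N\ln d+2\ln(16/\xi_0)$.

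For (ii) take $\theta=\frac13$. If $\mathfrak B_\theta(\mathsf x_n)-\mathfrak B_\theta(\mathsf x_{n+1})\le\kappa'\delta$, then Lemma 5 applies to the constant sequence $\mathsf z_j=\mathsf x_n$, and so $n\ge N$. Thus $\mathfrak B_\theta$ drops by more than $\kappa'\delta$ in each of the first $N$ steps. It starts at $1$, so $N\le1/(\kappa'\delta)$. ∎

### B. Decoders that Preserve Symmetry

In the next theorem the update rules may depend on the iteration.

**Theorem 7.** *Let $\mathsf c$ have gap $\delta$ in a nondegenerate family. The following hold with constants independent of $\delta$.*

*(i) Let $\theta<\frac12$ and $K_\wedge\ge\theta^{-1}\ln(1/\delta)+C$, and assume (4). The decoder that uses symmetric saturation for a suitable number of iterations, and ordinary saturation afterwards, succeeds.*

*(ii) Some decoder whose channel values and messages take at most $C\delta^{-1/2}$ values in each iteration succeeds.*

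*(iii) In the Gaussian family, every symmetric message-passing decoder with fewer than $c\,\delta^{-1/2}$ variable-to-check message values fails.*

*Proof.* (i) One iteration loses at most $4e^{-\theta K_\wedge}\le\kappa'\delta$ in $\mathfrak B_\theta$. By Lemma 5 we reach $\mathfrak M\le\xi$. From there the proof of Lemma 1 applies.

(ii) Take $\theta=\frac13$. Partition the values of $t$ into $\{0\}$ and, for each sign, the $q$ cells
$$(j/q)^6\le1-|t|<((j+1)/q)^6,\qquad 0\le j<q.$$
Replace each value by the true LLR of its cell, as computed by DE. This is a degradation and preserves symmetry.

For $j\ge1$ the cell has width $O(j^5/q^6)$, and on it $|f_\theta''|=O((q/j)^{10})$ by (1). For $j=0$ we have $f_\theta=O(q^{-2})$. So $\mathfrak B_\theta$ rises by $O(q^{-2})$. By multiplicativity, the same bound holds for a whole iteration in which the channel and both kinds of message are quantized. With $q$ of order $\delta^{-1/2}$, Lemma 5 shows that we reach $\mathfrak B\le\xi_0^2$.

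From then on, quantize the variable messages to three cells. For a density with $\mathfrak B=b$, cut at $\pm s$ where $e^{s/2}=b^{-1/3}$. By Markov's inequality the result has
$$\mathfrak B\le\mathbb P\{|X|\le s\}+2\sqrt{\mathbb P\{X<-s\}}\le3b^{2/3}.$$
The first such step leaves $\mathfrak B\le\xi_0$. Check outputs now take at most $2d+1$ values and need no quantization. By (3), each later iteration maps $\mathfrak B$ to at most $3(d\mathfrak B)^{4/3}\le\mathfrak B/2$.

(iii) We may assume that $\delta$ is small. Suppose the messages take $q$ values. Let $\mathsf z_j$ be the $L$-density of the channel from a bit to its outgoing message in iteration $j$. Then $T_{\mathsf c}\mathsf z_j\prec\mathsf z_{j+1}$. The difference $\mathfrak M(\mathsf z_{j+1}-T_{\mathsf c}\mathsf z_j)$ is the mean-square distance between the two posterior means, one of which takes at most $q$ values.

The Gaussian factor gives $T_{\mathsf c}\mathsf z_j$ a uniformly bounded density. If $\mathfrak M(\mathsf z_j)>\xi$, then $\mathfrak B(T_{\mathsf c}\mathsf z_j)\ge\mathfrak B(\mathsf c)\xi^d$, so a fixed bounded interval carries a fixed positive mass. For small $c_1$, half of this mass lies at distance at least $c_1/q$ from any $q$ given points. The difference is therefore at least $c_2q^{-2}$.

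Both $\mathfrak M$ and $\mathfrak B_\theta$ are smooth in the signal-to-noise ratio, with nonzero derivatives. So there is a $\mathsf c'$ above the threshold with $\mathfrak B_\theta(\mathsf c'-\mathsf c)\le C\delta$, and hence $\mathfrak B_\theta(T_{\mathsf c'}\mathsf z_j-T_{\mathsf c}\mathsf z_j)\le C\delta$.

If $C\delta\le\kappa c_2q^{-2}$, then Lemma 4 gives $W_{i+1}(\mathsf z_j)\le W_i(\mathsf z_{j+1})$ whenever $\mathfrak M(\mathsf z_j)>\xi$. BP fails on $\mathsf c'$, so $W_n(\Delta_0)>\xi$ by (3). Induction gives $\mathfrak M(\mathsf z_n)>\xi$ for all $n$. ∎

## VI. Loss of Symmetry and Optimality of the Exponent

We now construct ensembles with a very flat bottleneck in which symmetry is unstable. Fix an integer $m\ge1$ and put $J=2m+3$.

### A. The Ensemble and the Channel

We first need a function
$$\Lambda(z)=b_0z+\sum_{i\ge1}b_i(1-e^{-\omega_iz}),\qquad b_i,\omega_i>0,$$
with finitely many, but at least $2m+1$, distinct $\omega_i$, such that
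$$\Lambda'(z)-1/z=(z-1)^{2m+1}P(z),\qquad P\text{ continuous and positive on }(0,\infty).\tag{8}$$

The Gauss–Radau rule for the weight $e^{-\omega}$ on $[0,\infty)$ has nodes $0<\omega_1<\dots<\omega_n$ and positive weights, and it is exact up to degree $2n$ [13]. Apply it to $e^{-\omega(z-1)}$, whose integral is $1/z$. The quadrature sum has the form of $\Lambda'(z)$. The Hermite interpolation remainder at $\omega$ is
$$(1-z)^{2n+1}e^{-\omega'(z-1)}\,\frac{\omega\prod_i(\omega-\omega_i)^2}{(2n+1)!}$$
for an intermediate point $\omega'$. Integrating it gives (8) with $n$ in place of $m$. The average of the rules for $n=m$ and $n=2m+1$ satisfies (8) and has enough nodes.

Call this function $\Lambda_*$ and its coefficients $b^*$. We let $b=(b_1,\dots,b_{2m+1})$ vary in a small ball around its nominal value, and write $\Lambda$ for the resulting function.

Let $k$ be a large odd integer, and set
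$$g=e^{-\Lambda_*(1)},\qquad r=\max\Big\{2,\frac{200}{b_0g}\Big\},\qquad \ell=\frac{\ln(k/(2g))}{1+2r}.$$
The ensemble is $\rho(x)=x^k$ and $\lambda(x)=\sum_{i\ge0}\lambda_ix^{D_i}$, where
$$D_0=\lfloor b_0k/\ell\rfloor,\qquad D_i=\lfloor\omega_ik\rfloor,\quad\lambda_i=b_i/\ell\quad(i\ge1),$$
and $\lambda_0$ is the remaining mass. Its design rate tends to $1$ as $k\to\infty$.

Fix a smooth even $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Fix also a smooth, compactly supported symmetric density $\mathsf s$. With $p=r\ell/k$, define
$$\mathsf u(x)=\frac{e^{x/2}\chi(x/\ln k)}{2\pi k},\qquad \mathsf v=\tfrac12\,\mathsf s\circledast\mathrm{BSC}(p),\qquad \mathsf c_\sigma=(\ell+\sigma)\mathsf u+\mathsf v+\pi_\sigma\Delta_\infty .$$
Here $\pi_\sigma=\frac12-o(1)$ normalizes the mass, and $|\sigma|\le R$ for a large constant $R$ independent of $k$. This family is ordered and contains no erasure channel. Both $\mathfrak M$ and the entropy are affine in $\sigma$. We write $T_\sigma$ for $T_{\mathsf c_\sigma}$.

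### B. Reduction to Two Moments

For any density $\mathsf a$ put
$$M=\tfrac k2\,\mathsf a[t]^k,\qquad V=\tfrac k2\,\mathsf a[t^2]^k,\qquad \gamma=M^2/V,\qquad y=\ln(V/M).$$
Symmetric densities have $M=V=\gamma$. Call $\mathsf a$ *admissible* if $M,V\in[1/R,R]$ and
$$\mathsf a[t^{2j}]\le1-\frac{3j\ln k}{4k}\qquad\text{for }j=2\text{ and }j=4J.\tag{9}$$
The admissible densities form a convex, weakly closed set.

From now on $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ with $R$ fixed. They are uniform in admissible $\mathsf a$, in $\sigma$ and $b$, and in levels $K,L\in[3\ln k,\infty]$. At such levels, clipping the channel affects only its atom.

**Lemma 8 (One Iteration).** *Let $\mathsf a$ be admissible or equal to $\Delta_0$. After one iteration of BP or SatBP, (9) holds and*
$$\ln\gamma'=\ln g-\sigma+\Lambda(2M-V)+o(1),\qquad y'=r\Lambda(4M-4V)+o(1).\tag{10}$$

*Proof.* The $t$-value $U$ of a check output satisfies
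$$\mathbb EU=\frac{2M}k,\quad \mathbb EU^2=\frac{2V}k,\quad \mathbb E|U|^3=O(k^{-5/4}),\quad \mathbb P\{|U|>\tfrac12\}=O(k^{-3J}).\tag{11}$$
The last two bounds follow from (9) by the Cauchy–Schwarz and Markov inequalities.

Let $G$ be the sum of the check LLRs entering a variable node. Call the node *quiet* if all of them have $|U|\le\frac12$. This fails with probability $O(k^{1-3J})$. For fixed real $s$, Taylor expansion in $U$ shows that a node with $D\le\max_i D_i$ inputs has
$$\mathbb E[e^{-sG};\text{quiet}]=\exp\big(-4s(M-sV)D/k+O(k^{-1/4})\big).\tag{12}$$
The average $E_s$ of (12) over the degrees therefore satisfies $\ell(1-E_s)=\Lambda(4s(M-sV))+o(1)$.

Now shift the channel by $G$. Against the shifted $\mathsf u$, both $1-t$ and $1-t^2$ integrate to $k^{-1}(e^{-G/2}+O(k^{-1/4}e^{|G|}))$, because $\int\operatorname{sech}(x/2)\,dx=2\pi$. Against the shifted $\mathsf v$, the functions $1-t$ and $1-t^{2j}$ integrate to $p(1+e^{-G})$ and $2jpe^{-G}$, up to $O(p^2e^{2|G|})$. The atom, the saturation and the nodes that are not quiet contribute $O(k^{-3})$. So the output $\mathsf a'$ satisfies
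$$k\,\mathsf a'[1-t]=(\ell+\sigma)E_{1/2}+r\ell(1+E_1)+o(1),$$
$$k\,\mathsf a'[1-t^2]=(\ell+\sigma)E_{1/2}+2r\ell E_1+o(1).$$
These give (10). Also $k\,\mathsf a'[1-t^{2j}]\ge(2jr-o(1))\ell$, which gives (9) because $2r/(1+2r)\ge\frac45$. ∎

For signed measures we use the norm
$$\|\mathsf e\|=\int\big(1+k(1-t)\big)\,d|\mathsf e|.$$
The map $(\mathsf a,\sigma)\mapsto T_\sigma\mathsf a$ is polynomial. The following is proved in Appendix B.

**Lemma 9 (Derivatives).** *At admissible $\mathsf a$, and in directions of total mass zero, its derivatives of orders $1,\dots,J$ have norm $O(1)$. Moreover,*
$$\|DT_\sigma(\mathsf a)\mathsf e\|\le O(k)\big(|\mathsf e[t]|+|\mathsf e[t^2]|\big)+o(1)\|\mathsf e\|.\tag{13}$$

### C. The Bottleneck

**Lemma 10 (Slow Passage).** *For large $k$ one can choose $b=b^*+o(1)$ so that the following holds. The BP threshold is $\sigma^*=o(1)$. For small $\Delta>0$, BP on $\mathsf c_{\sigma^*-\Delta}$ has*
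$$\gamma(\mathsf x_n)\le1+\Delta^{1/(2m+2)}\qquad\text{for }n\le c\,\Delta^{-(2m+1)/(2m+2)}.$$

*Proof.* Choose $\Gamma\ge3$ such that $\ln(e\gamma/g)<b_0\gamma/4$ for $\gamma\ge\Gamma$. On $I=[g/3,\Gamma]$ put $\Sigma(\gamma)=\Lambda(\gamma)+\ln(g/\gamma)$. We take $R$ large compared with $\Gamma$, $1/g$ and $\max_I|\Sigma|$.

*A curve of fixed points.* For $\gamma\in I$ let $\mathcal S_\gamma$ be the set of admissible symmetric densities with that value of $\gamma$. It is convex and complete in $\|\cdot\|$, and it contains some $\mathsf c_\sigma$.

For $\mathsf a\in\mathcal S_\gamma$ the quantity $k\mathfrak M(T_\sigma\mathsf a)$ is affine in $\sigma$, with slope $1+o(1)$. Hence exactly one $\sigma(\mathsf a,\gamma)$ gives $T_\sigma\mathsf a\in\mathcal S_\gamma$. By (10) it equals $\Sigma(\gamma)+o(1)$. Put $\mathcal F(\mathsf a,\gamma)=T_{\sigma(\mathsf a,\gamma)}\mathsf a$.

Both $\sigma(\cdot,\cdot)$ and $\mathcal F$ extend rationally to nearby symmetric signed measures of mass one. Since $k|\mathfrak M(\mathsf e)|\le2\|\mathsf e\|$, Lemma 9 bounds their derivatives of orders $1,\dots,J$ on $\mathcal S_\gamma$ by $O(1)$.

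A symmetric $\mathsf e$ has $\mathsf e[t]=\mathsf e[t^2]$. So by (13), $D_{\mathsf a}\mathcal F$ has norm $o(1)$ on the subspace $\mathsf e[t^2]=0$. Thus $\mathcal F$ contracts $\mathcal S_\gamma$ and has a unique fixed point $\mathsf f_\gamma$ there. This point is continuous in $(\gamma,b)$, because its image under the map for nearby parameters is nearly fixed.

The range of $D_{\mathsf a}\mathcal F$ lies in the same subspace. Hence $(D_{\mathsf a}\mathcal F)^2=o(1)$, and $\mathrm{Id}-D_{\mathsf a}\mathcal F$ has an inverse of norm $O(1)$. By the implicit function theorem, $\mathsf f_\gamma$ and $\Sigma_k(\gamma):=\sigma(\mathsf f_\gamma,\gamma)$ are smooth in $(\gamma,b)$, and their $\gamma$-derivatives of orders $1,\dots,J$ are $O(1)$. Since $\Sigma_k\to\Sigma$ uniformly, the convergence holds in $C^{2m+2}(I)$, uniformly in $b$.

*Choice of $b$.* The map $b\mapsto(\Sigma^{(j)}(1))_{j=1}^{2m+1}$ is affine, and it vanishes at $b^*$ by (8). Its matrix $\big((-1)^{j+1}\omega_i^je^{-\omega_i}\big)$ is an invertible scaled Vandermonde matrix. Brouwer's theorem therefore gives $b=b^*+o(1)$ with $\Sigma_k^{(j)}(1)=0$ for $1\le j\le2m+1$.

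By (8), $\Sigma_k^{(2m+2)}>0$ on a fixed neighborhood of $1$, and $\Sigma_k>\Sigma_k(1)$ outside it. With $\sigma^*=\Sigma_k(1)=o(1)$ we get
$$0\le\Sigma_k(\gamma)-\sigma^*\le C|\gamma-1|^{2m+2}\qquad\text{on }I.\tag{14}$$

*The threshold.* BP fails at $\sigma^*$, since $\mathsf f_1$ is a nontrivial fixed point. Let $\sigma\in[\sigma^*-1,\sigma^*)$, let $\mathsf x$ be the limit of DE, and put $\gamma=\gamma(\mathsf x)$.

If $\gamma\le\Gamma$, then monotonicity and Lemma 8 show that all $\mathsf x_n$ with $n\ge1$, and hence $\mathsf x$, are admissible with value in $I$. Then $\mathsf x=\mathsf f_\gamma$ and $\sigma=\Sigma_k(\gamma)$, contradicting (14). So $\gamma>\Gamma$.

From $\mathfrak B\le\sqrt{\mathfrak M}$ we get $\mathfrak B(\rho(\mathsf x))\le e^{-\gamma/k}$, and so $\mathfrak B(\lambda(\rho(\mathsf x)))\le B:=e^{-b_0\gamma/(2\ell)}$. Since $\mathfrak M(\mathsf u\circledast\mathsf y)\le\mathfrak B(\mathsf y)/k$ for symmetric $\mathsf y$, the fixed point equation gives $k\mathfrak M(\mathsf x)\le2r\ell+(\ell+\sigma)B$. Therefore
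$$\ln(e\gamma/g)\ge\ell(1-B)\ge\min\{\ell/2,\ b_0\gamma/4\}.$$
By the choice of $\Gamma$, $\gamma$ is at least a positive power of $k$. Hence $\mathfrak B(\mathsf x)\le B<k^{-2}$. But (2) gives $\mathfrak B(\mathsf x)\le(k\mathfrak B(\mathsf x))^2$, so $\mathfrak B(\mathsf x)=0$. Thus $\sigma^*$ is the threshold.

*Passage time.* Let $\mathsf z_n=T^n_{\sigma^*-\Delta}\mathsf f_1\prec\mathsf x_n$. Put $\gamma_n=\gamma(\mathsf z_n)$ and $\varrho_n=\|\mathsf z_n-\mathsf f_{\gamma_n}\|$. As long as $|\gamma_n-1|\le\Delta^{1/(2m+2)}$, Lemma 9 and (14) give
$$\|\mathsf z_{n+1}-\mathsf f_{\gamma_n}\|\le o(1)\varrho_n+O(\Delta).$$
The maps $\mathsf a\mapsto\gamma(\mathsf a)$ and $\gamma\mapsto\mathsf f_\gamma$ have Lipschitz constants $O(1)$. So both $\varrho_{n+1}$ and $|\gamma_{n+1}-\gamma_n|$ are at most $\varrho_n/2+O(\Delta)$. As $\varrho_0=0$, each step moves $\gamma_n$ by $O(\Delta)$. Finally $\gamma(\mathsf x_n)\le\gamma_n$. ∎

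### D. Failure of the SatBP Decoder

Fix $b$ as in Lemma 10. Subscripts $n$ now refer to the SatBP densities $\mathsf a_n$.

**Lemma 11 (Instability of Symmetry).** *There is $\eta\in(0,\frac12)$, independent of $k$, such that the following holds for large $k$. Let $\sigma\in[\sigma^*-1/k,\sigma^*]$, $K<\infty$ and $K_\wedge\ge3\ln k$. If $\gamma_n\le1+\eta$ for $1\le n\le2K_\wedge$, then SatBP fails.*

*Proof.* We will use
$$M=\gamma e^y,\qquad V=\gamma e^{2y},\qquad 2M-V=\gamma\big(1-(e^y-1)^2\big),\qquad 4(M-V)\le\gamma.\tag{15}$$

*Admissibility.* While $\gamma_n\le2$, (10) and (15) give $y_{n+1}\le r\Lambda_*(2)+1$. This bounds $M$ and $V$ from above, and (10) then bounds their next values from below. These bounds do not depend on $R$. So for large $R$, the densities $\mathsf a_n$ with $n\ge1$ remain admissible as long as $\gamma_n\le2$.

*Growth of the asymmetry.* Let $\bar{\mathsf a}$ be the symmetric density with the same law of $|t|$ as $\mathsf a$, and let $\Pi\mathsf a=\mathsf a-\bar{\mathsf a}$. The linear map $\Pi$ sends $\Delta_x$ to $\frac{1-t}2(\Delta_x-\Delta_{-x})$. It annihilates symmetric measures and fixes odd ones. Writing $|\cdot|_1$ for total variation, we have
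$$|\Pi\mathsf e|_1\le\int(1-t)\,d|\mathsf e|\le\|\mathsf e\|/k.$$
Put
$$\alpha=|\Pi\mathsf a|_1,\qquad \beta=(\Pi\mathsf a)[t]=\mathsf a[t-t^2],\qquad \epsilon=e^{-K_\wedge}.$$
Note that $(\Pi\mathsf a)[t^2]=0$ and $\|\Pi\mathsf a\|=(k+1)\alpha$.

Let $\mathsf a$ be admissible and supported on $[-K,K]$, with $M,V\ge g/6$. We claim that one SatBP iteration gives
$$\alpha'\le C_1|\beta|+o(1)\alpha+4\epsilon,\qquad |\beta'|\ge100|\beta|-o(1)\alpha-8\epsilon,\tag{16}$$
with $C_1$ independent of $k$. Let $\mathsf z$ be the output before clipping at $K$. Then
$$\Pi\mathsf z=\Pi(T_\sigma\mathsf a-T_\sigma\bar{\mathsf a})+\pi_\sigma\Pi\big(\Delta_L\circledast\lambda(\rho(\mathsf a))\big).\tag{17}$$

By (13), the first term has total variation at most $C_1|\beta|+o(1)\alpha$. To find its first moment, let $F(\mathsf w)=k\,(T_\sigma\mathsf w)[t-t^2]$. The proof of Lemma 8 gives $F=-r\Lambda(4M-4V)+o(1)$.

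Let $\mathsf w$ lie on the segment from $\bar{\mathsf a}$ to $\mathsf a$, let $\check{\mathsf w}$ be its reflection, and put $\mathsf e_0=(\mathsf w-\check{\mathsf w})/(2k\mathsf w[t])$. Then $\|\mathsf e_0\|=O(1)$. For $s\in[0,1]$ the density $\mathsf w-s\mathsf e_0$ is admissible with $3R$ in place of $R$. It has the same $V$ as $\mathsf w$, while $M$ is multiplied by $e^{-s}+o(1)$. Lemma 9 bounds the second derivative of $F$ in $s$, so the approximation of $F$ may be differentiated:
$$DF(\mathsf w)\mathsf e_0=-4rM\Lambda'(4M-4V)+o(1)\le-\tfrac46rb_0g+o(1)\le-100.$$
The measure $\Pi\mathsf a-k\beta\mathsf e_0$ has vanishing first and second moments. By (13),
$$DF(\mathsf w)\Pi\mathsf a=k\beta\,DF(\mathsf w)\mathsf e_0+o(k)\alpha .$$
Integrating along the segment shows that the first term of (17) has first moment of modulus at least $100|\beta|-o(1)\alpha$.

The second term of (17) has total variation at most $\mathbb E[1-\tanh((L+G)/2)]$. With inputs drawn from $\bar{\mathsf a}$ this is at most $2e^{-L}\mathbb Ee^{-G}\le2\epsilon$. Along the segment, its derivative is a sum of $O(k^2)$ terms. In each of them one input of one check is integrated against $\Pi\mathsf a$. Whatever the value of that input, (11) and (12) bound the conditional expectation by $O(e^{-L}+k^{1-3J})=O(k^{-3})$. So the second term has total variation at most $2\epsilon+o(1)\alpha$.

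Finally, $\Pi\lfloor\mathsf z\rfloor_K=\Pi\lfloor\bar{\mathsf z}\rfloor_K+\lfloor\Pi\mathsf z\rfloor_K$, so clipping raises $\alpha$ by at most $1-\tanh(K/2)\le2\epsilon$. It moves $t$ by at most $2\epsilon$, and hence $\beta$ by at most $6\epsilon$. This proves (16).

As long as $|y_n|\le\frac12$, (10) and (15) give $\gamma_n\ge g/2$, and so $M_n,V_n\ge g/6$. The clipped atom gives $\alpha_1,\beta_1=(1+o(1))\epsilon$. By (16), the conditions $|\beta|\ge\epsilon/2$ and $\alpha\le(C_1+9)|\beta|$ propagate, and $|\beta|$ at least doubles at each step. Since $|\beta|\le2$, there is an $n_1\le2K_\wedge$ with $|y_{n_1}|>\frac12$.

*Trapping.* Since $\Lambda'\ge b_0$, (10) gives
$$|y_{n+1}|\ge4rb_0\min\{M_n,V_n\}\,|y_n|-o(1).$$
For admissible densities the factor multiplying $|y_n|$ is at least a constant $c_0\in(0,1]$. It is at least $100$ if $|y_{n-1}|,|y_n|\le\frac12$. Counting from the last time at which $|y|>\frac12$, there are thus at most two steps before $|y|$ grows again. Hence $|y_n|\ge c_0^2/4$ for $n\ge n_1$, for as long as admissibility lasts.

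Choose $\eta$ so that $(e^y-1)^2\ge\eta$ whenever $|y|\ge c_0^2/4$. If $n\ge n_1$ and $\gamma_n\le1+\eta$, then (10) and (15) give
$$\ln\gamma_{n+1}\le\Lambda_*(1-\eta^2)-\Lambda_*(1)+o(1)<0 .$$
By induction, $\mathsf a_n$ is admissible for all $n\ge1$.

By (12), $|G|$ is then at most a constant $C$, independent of $k$ and $n$, with probability at least $\frac12$. For large $k$ the channel has positive mass below $-C$. So the error probability stays bounded away from zero. ∎

We summarize this section as follows.

**Theorem 12.** *For every $\varepsilon>0$ there are a check-regular ensemble of positive rate with $d_l\ge3$, a nondegenerate channel family, and constants $c,K_1>0$ with the following property. If $K,L\ge K_1$, then SatBP fails on every channel of the family whose gap satisfies*
$$0<\delta\le c\,\min\{K,L\}^{-1-\varepsilon}.$$
*The same holds with the gap measured in entropy.*

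*Proof.* Choose $m$ with $1/(2m+1)\le\varepsilon$, fix a large $k$, and let $K_1=3\ln k$. Both gaps are proportional to $\Delta=\sigma^*-\sigma$.

The $t$-value of a SatBP message is a function of the observations in the computation tree. That of the BP message is the posterior mean of the bit given the same observations. The Cauchy–Schwarz inequality therefore gives $\mathsf a_n[t]^2\le\mathsf a_n[t^2]\,\mathsf x_n[t^2]$, that is, $\gamma(\mathsf a_n)\le\gamma(\mathsf x_n)$.

For small $c$ we have $\Delta\le1/k$, and Lemma 10 gives $\gamma(\mathsf x_n)\le1+\eta$ for $n\le2K_\wedge$. Lemma 11 completes the proof. ∎

## VII. Conclusions and Outlook

For variable degrees at least three, condition (4) decides the stability of SatBP. When it holds, saturation costs $O(1/K_\wedge)$ in threshold, and no larger exponent is valid for all ensembles and channel families. The obstruction is the loss of symmetry. Restoring symmetry by random sign flips makes the cost exponentially small, even though the flips degrade the messages.

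*Future Directions:* Our constants depend on the maximum degree, so the results do not address capacity-approaching sequences of ensembles. The quantitative bounds also omit families that pass through an erasure channel exactly at the threshold. The examples of Section VI have large degrees and specially designed channels. It would be useful to know for which standard ensembles and channels symmetry is stable.

## Appendix A: Barrier Functions – Lemma 3

(i) Put $Q=w+s^2$ and $u=w/Q\in(0,1]$, so that $\psi=2wQ^{-5}-Q^{-4}$. Then
$$Q^5\partial_s^2\psi=-72+300u-240u^2,\qquad Q^5\partial_w\psi=6-10u,\qquad Q^5\psi/w=2-1/u.$$
Consequently
$$Q^5\Big(\partial_s^2\psi-12\,\partial_w\psi-\frac{35}w\psi\Big)=1+\frac{(1-u)(35-180u+240u^2)}u\ge1,$$
since the quadratic has negative discriminant.

We have $|\partial_s^3\psi|=O(Q^{-11/2})$ and $Q(s)/Q(s+z)\le2(1+z^2)$. The moments of $Z$ are bounded in terms of $A$. Taylor's formula gives, uniformly in $s$,
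$$\mathbb E\psi_w(s+Z)=\psi+\tfrac\nu2\partial_s^2\psi+O(Q^{-11/2}).$$
Since $\partial_w\psi=O(Q^{-5})$ and $\partial_w^2\psi=O(Q^{-6})$, we also have
$$\Big(1+\frac{35\nu}{2w}\Big)\psi_{w+6\nu}=\psi+6\nu\,\partial_w\psi+\frac{35\nu}{2w}\psi+O(Q^{-5}/w).$$
The difference is at least $Q^{-5}(v/2-O(w^{-1/2}))$, which is positive for large $w$.

(ii) By evenness let $s\ge0$, so that $0\le s_\tau\le s$. Put $H(s)=3\ln\cosh(s/2)-5\ln(w+s^2)$. Since $w-s_\tau^2\ge w-s^2$, the left side of the claim is at least $e^{H(s_\tau)-H(s)}\psi_w(s)$.

The function
$$Y(s)=H'(s)\cosh^2(s/2)=\tfrac34\sinh s-\frac{10s}{w+s^2}\cosh^2(s/2)$$
has derivative at least $\big(\frac34-\frac{10}w-\frac5{2\sqrt w}\big)\cosh s>0$, and $Y(0)=0$. Hence
$$\frac d{ds}\big(H(s_\tau)-H(s)\big)=\frac{\tau Y(s_\tau)-Y(s)}{\cosh^2(s/2)}\le0 .$$
So the factor $e^{H(s_\tau)-H(s)}$ is nonincreasing, while $\psi_w$ changes sign from positive to negative at $\sqrt w$. The value of the factor at $\sqrt w$ serves as $c(w,\tau)$. ∎

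## Appendix B: Derivative Bounds – Lemma 9

Let $\mathsf e_1,\dots,\mathsf e_j$, with $j\le J$, have mass zero and norm one.

*Check nodes.* The $j$th derivative of $\rho$ is
$$k(k-1)\cdots(k-j+1)\;\mathsf e_1\boxtimes\cdots\boxtimes\mathsf e_j\boxtimes\mathsf a^{\boxtimes(k-j)}.$$
Let $U$ be the $t$-value of the last factor. It obeys (11) up to constant factors. Split the derivative into a *weak* part, where $|U|\le\frac12$, and a *strong* part. Both have mass zero and total variation at most $k^j$. The strong part has total variation $O(k^{j-3J})$.

Since each $\mathsf e_i$ has mass zero, a test function $h(t_1\cdots t_j)$ may be replaced by its mixed difference at $(1,\dots,1)$. That difference is $O(\|h\|_{C^j}\prod_i(1-t_i))$. Hence
$$k^j\,\big|(\mathsf e_1\boxtimes\cdots\boxtimes\mathsf e_j)[h]\big|=O(\|h\|_{C^j}).$$
For $f\in C^J[-\frac12,\frac12]$ and $|U|\le\frac12$, the function $t\mapsto f(Ut)$ differs from $f(0)+f'(0)Ut+\frac12f''(0)U^2t^2$ by $O(|U|^3\|f\|_{C^J})$ in $C^j$. Averaging over $U$ shows that the weak part $\mathsf w$ satisfies $|\mathsf w[f]|\le\mu\|f\|_{C^J}$ with $\mu=O(1/k)$. For $j=1$ one can take
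$$\mu=O\big(|\mathsf e_1[t]|+|\mathsf e_1[t^2]|+k^{-5/4}\big).\tag{18}$$

*Variable nodes.* A shift by $x$ changes the weight $1+k(1-t)$ by a factor of at most $\min\{e^{|x|},2k+1\}$. So by (11) and (12), convolution with $\rho(\mathsf a)^{\circledast D}$ has norm $O(1)$ for $D\le\max_i D_i$.

Weak parts are supported on $|x|\le\ln3$. On an interval of fixed length, $\sup|\varphi|\le C\int(|\varphi|+|\varphi'|)$. Hence every smooth function $\varphi(x)$, viewed as a measure, satisfies
$$\|\varphi\circledast\mathsf w\|\le O(\mu)\sum_{l\le J+1}\|\varphi^{(l)}\|.$$
Derivatives commute with convolution, so this bound can be iterated. The smooth part of $\mathsf c_\sigma$, and each of its derivatives of fixed order, has norm $O(\ell)$. The atom $\Delta_\infty$ is annihilated by convolution with a measure of mass zero.

A derivative of $T_\sigma$ in $\mathsf a$, of order $j\le J$, is a sum of boundedly many terms
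$$\lambda_i\,D_i(D_i-1)\cdots(D_i-n+1)\;\mathsf c_\sigma\circledast\mathsf g_1\circledast\cdots\circledast\mathsf g_n\circledast\rho(\mathsf a)^{\circledast(D_i-n)}.$$
Here $n\ge1$, and the $\mathsf g$'s are derivatives of $\rho$ whose orders add up to $j$. The coefficient is $O(k^n/\ell)$ for every $i\ge0$.

If every $\mathsf g$ is replaced by its weak part, the term has norm $O(k^n/\ell)\cdot O(\ell k^{-n})=O(1)$. A term containing a strong part has norm $O(k^J\cdot k^{J-3J}\cdot k)=o(1)$, by the total variation bounds. Using (18) when $j=1$ gives (13).

Finally, $T_\sigma$ is affine in $\sigma$. Differentiating in $\sigma$ replaces $\mathsf c_\sigma$ by $\mathsf u-\mathsf u[1]\Delta_\infty$. This measure and the derivatives of $\mathsf u$ have norm $O(1)$, so the same estimates apply. ∎

## References

[1] S. Kudekar, T. Richardson and A. Iyengar, "Analysis of saturated belief propagation decoding of low-density parity-check codes," arXiv:1412.8090, 2014.

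[2] S. Kudekar, T. Richardson and A. Iyengar, "The effect of saturation on belief propagation decoding of LDPC codes," arXiv:1403.3678, 2014.

[3] I. Sason and G. Wiechman, "Bounds on the number of iterations for turbo-like ensembles over the binary erasure channel," arXiv:0711.1056, 2007.

[4] V. Jain, F. Koehler, J. Liu and E. Mossel, "Accuracy-memory tradeoffs and phase transitions in belief propagation," in *Proc. COLT*, 2019, arXiv:1905.10031.

[5] A. Kartowsky and I. Tal, "Greedy-merge degrading has optimal power-law," arXiv:1703.04923, 2017.

[6] H. Roozbehani and Y. Polyanskiy, "Low density majority codes and the problem of graceful degradation," arXiv:1911.12263, 2019.

[7] Q. Yu and Y. Polyanskiy, "Ising model on locally tree-like graphs: Uniqueness of solutions to cavity equations," arXiv:2211.15242, 2022.

[8] M. Aizenman and G. Grimmett, "Strict monotonicity for critical points in percolation and ferromagnetic models," *J. Stat. Phys.*, vol. 63, 1991.

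[9] F. Caltagirone, F. Krzakala and L. Zdeborová, "On convergence of approximate message passing," arXiv:1401.6384, 2014.

[10] M. Luby, M. Mitzenmacher, A. Shokrollahi and D. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inform. Theory*, vol. 47, no. 2, 2001.

[11] C. Méasson, A. Montanari, T. Richardson and R. Urbanke, "The generalized area theorem and some of its consequences," arXiv:cs/0511039, 2005.

[12] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.

[13] W. Gautschi, *Orthogonal Polynomials: Computation and Approximation*. Oxford University Press, 2004.
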